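\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\inv}{inv}
\newcommand\F{\mathbb{F}}
\newcommand\dij{D_1\rightarrow D_2}
\newcommand\bc{\mathbf{c}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}

\title{A short proof of a case of the dijoin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Inverting a set of vertices in an oriented graph $D$ reverses the arcs inside that set, and $\inv(D)$ is the least number of inversions that make $D$ acyclic. Behague and Gaudart-Wifling determined the inversion number of the dijoin $\dij$ whenever $\inv(D_1)\in\{1,2\}$.

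We give a short, self-contained proof of their theorem. It consists of two operations on the characteristic vectors of a decycling family: one removes a coordinate, and the other is an orthogonal projection. The proof treats both values of $\inv(D_1)$ together, and needs neither a reduction to tournaments nor a factorisation theorem for symmetric matrices. Their theorem on $t$-joins follows in a few more lines.
\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph. To \emph{invert} a set $X\subseteq V(D)$ is to reverse each arc whose two ends lie in $X$. A list of sets $X_1,\dots,X_m$ is an \emph{$m$-decycling family} for $D$ if inverting them all leaves no directed cycle, and the least possible $m$ is the \emph{inversion number} $\inv(D)$. The study of this parameter began with Belkhechine \citep{belkhechine2009} and with Belkhechine, Bouaziz, Boudabbous and Pouzet \citep{belkhechine2010}.

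The \emph{dijoin} $\dij$ consists of disjoint copies of $D_1$ and $D_2$ together with all arcs from the first to the second. The dijoin conjecture of Bang-Jensen, da Silva and Havet \citep{bang2022} asserted that $\inv(\dij)=\inv(D_1)+\inv(D_2)$. Counterexamples appeared in \citep{alon2024} and \citep{aubian2025}, and recently Behague and Cromwell \citep{cromwell2026} and Williams \citep{williams2026} showed that the left side can be as small as roughly half of the right side.

When one of the two graphs has small inversion number, the exact answer is known. Wang, Yang and Lu \citep{wang2024} found it for $\inv(D_1)=1$, and Behague and Gaudart-Wifling \citep{bgw2025} went on to $\inv(D_1)=2$. It is expressed through the following notion from \citep{bgw2025}, in which $\overrightarrow{C_3}$ is the directed triangle.

\begin{defn}
If $\inv(\overrightarrow{C_3}\rightarrow D)=\inv(D)$, we say that $D$ is \emph{overfull}.
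\end{defn}

The purpose of this paper is to give a simpler proof of the main theorem of \citep{bgw2025}.

\begin{thm}[{\citep[Theorem~1.2]{bgw2025}}]\label{thm:dijoin}
All oriented graphs $D_1,D_2$ with $\inv(D_1)\in\{1,2\}$ satisfy
\[
\inv(\dij)=\begin{cases}
\inv(D_1)+\inv(D_2)-1 & \text{if $D_2$ is overfull},\\
\inv(D_1)+\inv(D_2) & \text{if it is not}.
\end{cases}
\]
Every overfull oriented graph has odd inversion number.
\end{thm}

The \emph{$t$-join} $[D_1,\dots,D_t]$ consists of disjoint copies of $D_1,\dots,D_t$ together with all arcs from each copy to every later one. Alon, Powierski, Savery, Scott and Wilmer \citep{alon2024} conjectured that its inversion number is $\sum_i\inv(D_i)$ provided that no term of this sum exceeds $2$. The conjecture was confirmed in \citep{bgw2025} by means of the next theorem, which our argument also proves.

\begin{thm}[{\citep[Theorem~1.5]{bgw2025}}]\label{thm:tjoin}
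Fix $j\in\{1,\dots,t\}$, and let $D_1,\dots,D_t$ be oriented graphs with $\inv(D_i)\le2$ for each $i\ne j$. Put $s=\sum_{i\ne j}\inv(D_i)$. Then
\[
\inv([D_1,\dots,D_t])=\begin{cases}
s+\inv(D_j)-1 & \text{if $s\ge1$ and $D_j$ is overfull},\\
s+\inv(D_j) & \text{in all other cases}.
\end{cases}
\]
\end{thm}

The only earlier proof of Theorem~\ref{thm:dijoin} that we know of is the one in \citep{bgw2025}, and it rests on three other papers. From \citep{wang2024} it takes the whole case $\inv(D_1)=1$ and a characterisation of overfull graphs. From Buchanan, Purcell and Rombach \citep{buchanan2022} it takes a factorisation theorem for symmetric matrices over $\F_2$. From Behague, Johnston, Morrison and Ogden \citep{behague2025} it takes a description of the tournaments whose inversion number exceeds their tournament minimum rank. The theorem is proved for tournaments and then transferred to oriented graphs.

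We use none of these results. The simplification comes from measuring a decycling family by the dimension of the span of its characteristic vectors, in place of the rank of a symmetric matrix. We then never have to recover a family from a matrix, and one identity (Lemma~\ref{lem:delete}) gives both the parity statement and the upper bound. The lower bound (Lemma~\ref{lem:lower}) keeps the central idea of \citep[Lemmas~3.1 and~3.2]{bgw2025}, which is to eliminate two vertices of $D_1$ and examine the three intervals into which they cut $D_2$. Carried out as a projection, with the two vertices allowed to coincide, this step applies to all oriented graphs and also covers $\inv(D_1)=1$. Overfull graphs then need no separate study, since $\overrightarrow{C_3}$ is just one choice of $D_1$.

\subsection{Paper structure}
Section~\ref{sec:prelims} defines the rank of a family and shows how to remove a set from it. Section~\ref{sec:rank} contains the upper and lower bounds, and Section~\ref{sec:inv} combines them to prove both theorems. Section~\ref{sec:further} comments on the limits of the method.

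\subsection{Notation}
Vectors have entries in $\F_2$, the all-ones vector is $\mathbf 1$, and $\bx\cdot\by=\sum_i x_iy_i$. For a subspace $W\subseteq\F_2^m$, the space $W^\perp$ of vectors orthogonal to $W$ has dimension $m-\dim W$. We call $W$ \emph{non-degenerate} if $W\cap W^\perp=\{\mathbf 0\}$, and in that case $\F_2^m=W\oplus W^\perp$. Vectors whose Gram matrix (the matrix of their dot products) is invertible form a basis of a non-degenerate subspace.

\section{Preliminaries}\label{sec:prelims}

Given sets $X_1,\dots,X_m\subseteq V(D)$, the \emph{characteristic vector} $\bx\in\F_2^m$ of a vertex $x$ has $x_i=1$ exactly when $x\in X_i$. Every assignment of vectors in $\F_2^m$ to the vertices arises from such a family, and the family reverses an arc $xy$ exactly when $\bx\cdot\by=1$.

\begin{defn}
The \emph{rank} of a family is the dimension of the span of its characteristic vectors. The \emph{minimum rank} $\rho(D)$ of an oriented graph $D$ is the least rank of a decycling family for $D$.
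\end{defn}

Clearly $\rho(D)\le\inv(D)$. For tournaments, $\rho$ agrees with the tournament minimum rank of \citep{behague2025}; this follows from \citep[Theorem~4.6]{buchanan2022}, but we will not need it.

The next lemma says that a linear dependence among the sets almost always allows us to drop one of them. Adding a fixed set to each member of a dependent subfamily is an old device, found in Lempel's factorisation algorithm \citep{lempel1975}. Related operations appear in \citep{buchanan2022} and in the counterexamples of \citep{aubian2025}.

\begin{lem}\label{lem:delete}
Suppose that all characteristic vectors of an $m$-decycling family for $D$ are orthogonal to some $\bc\ne\mathbf 0$. Unless $\bc=\mathbf 1$ and $m$ is odd, $D$ has an $(m-1)$-decycling family of no greater rank.
\end{lem}

\begin{proof}
If $\bc$ has an even number of ones, choose $i$ with $c_i=1$. If it has an odd number, then $\bc\neq\mathbf 1$ by hypothesis, and we choose $i$ with $c_i=0$. Either way, $\bc\cdot\bc=1+c_i$.

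For each vertex $x$, obtain $\bx'\in\F_2^{m-1}$ from $\bx+x_i\bc$ by deleting its $i$th coordinate, which equals $x_i(1+c_i)$. Then for all vertices $x$ and $y$,
\[
\bx'\cdot\by'=\bx\cdot\by+x_iy_i(\bc\cdot\bc)+x_iy_i(1+c_i)=\bx\cdot\by .
\]
So the new vectors reverse the same arcs as the old ones. The map $\bx\mapsto\bx'$ is linear, so the rank does not increase.
\end{proof}

\begin{cor}\label{cor:family}
Every oriented graph $D$ has an $m$-decycling family for which either
\begin{enumerate}[(i)]
\item $m=\rho(D)$; or
\item $m=\rho(D)+1$ is odd and all characteristic vectors are orthogonal to $\mathbf 1$.
\end{enumerate}
In particular, if $\inv(D)\ne\rho(D)$, then $\inv(D)$ is odd and equals $\rho(D)+1$.
\end{cor}

\begin{proof}
Among the decycling families of rank $\rho(D)$, take one with the least number $m$ of sets, and let $S$ be the span of its characteristic vectors. By Lemma~\ref{lem:delete}, either $S^\perp=\{\mathbf 0\}$, or $S^\perp=\{\mathbf 0,\mathbf 1\}$ and $m$ is odd. As $\dim S^\perp=m-\rho(D)$, these are cases (i) and (ii). The last statement holds because $\rho(D)\le\inv(D)\le m$.
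\end{proof}

\section{Results on Minimum Rank}\label{sec:rank}

We begin with the upper bound, which for a dijoin of tournaments is \citep[Lemma~2.6]{bgw2025}. It takes no more work to prove it for $t$-joins.

\begin{lem}\label{lem:upper}
Let $D_1,\dots,D_t$ be oriented graphs, fix $j$, and suppose that $s=\sum_{i\ne j}\inv(D_i)$ is positive. Then $\inv([D_1,\dots,D_t])\le s+\rho(D_j)$.
\end{lem}

\begin{proof}
List $s$ sets forming decycling families for the graphs $D_i$ with $i\ne j$, followed by the $m$ sets that Corollary~\ref{cor:family} provides for $D_j$. No arc between different parts is reversed, so this is a decycling family for the join. In case (i) it has the required size. In case (ii) it has one set too many, but its characteristic vectors are all orthogonal to the vector consisting of $s$ zeros followed by $m$ ones. This vector is neither $\mathbf 0$ nor $\mathbf 1$, so Lemma~\ref{lem:delete} removes a set.
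\end{proof}

Next comes the lower bound.

\begin{lem}\label{lem:lower}
All oriented graphs $D_1,D_2$ satisfy $\rho(\dij)\ge\min\{\inv(D_1),2\}+\rho(D_2)$.
\end{lem}

\begin{proof}
Take a decycling family for $\dij$ whose characteristic vectors span a space $S$ of dimension $\rho(\dij)$. Let $<$ be a linear order of the vertices in which every arc points forwards after the inversions. The family restricts to decycling families for $D_1$ and $D_2$. In particular $\dim S\ge\rho(D_2)$, so we may assume that $\inv(D_1)\ge1$.

We first find vertices $u\le v$ of $D_1$ whose vectors span a non-degenerate space $W$ of dimension at least $\min\{\inv(D_1),2\}$. If the Gram determinant $(\bu\cdot\bu)(\bv\cdot\bv)+\bu\cdot\bv$ is non-zero for some pair, take that pair. Otherwise $\bu\cdot\bv=(\bu\cdot\bu)(\bv\cdot\bv)$ throughout $D_1$, so the family has the same effect on $D_1$ as the single set $Z=\{u\in V(D_1):\bu\cdot\bu=1\}$. Then $\inv(D_1)=1$ and $Z\neq\emptyset$, and we take $u=v\in Z$.

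For $x\in V(D_2)$, write $\bx=\bx'+\bx''$ with $\bx'\in W^\perp$ and $\bx''\in W$. Since $W\subseteq S$, the vectors $\bx'$ span a space of dimension at most $\dim S-\dim W$. It therefore suffices to show that they define a decycling family for $D_2$.

Split $V(D_2)$ into the possibly empty intervals
\[
P=\{x:x<u\},\qquad Q=\{x:u<x<v\},\qquad R=\{x:v<x\}.
\]
Both $ux$ and $vx$ are arcs of the dijoin, so $(\bx\cdot\bu,\bx\cdot\bv)$ equals $(1,1)$ on $P$, $(0,1)$ on $Q$ and $(0,0)$ on $R$. This pair is also $(\bx''\cdot\bu,\bx''\cdot\bv)$, which determines $\bx''$ because $W$ is non-degenerate. Hence $\bx''$ is constant on $P$, constant on $Q$ and zero on $R$. Now
\[
\bx'\cdot\by'=\bx\cdot\by+\bx''\cdot\by''.
\]
So, compared with the old family, the new one changes all or none of the arcs inside $P$, all or none of those inside $Q$, all or none of those between $P$ and $Q$, and no others. Each of the three intervals thus stays acyclic, and the arcs between them follow either the order $P,Q,R$ or the order $Q,P,R$. The result is acyclic.
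\end{proof}

\section{Inversion Number for Dijoins and Joins}\label{sec:inv}

The two bounds meet when $\inv(D_1)\in\{1,2\}$.

\begin{proof}[Proof of Theorem~\ref{thm:dijoin}]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[
\inv(D_1)+\rho(D_2)\le\rho(\dij)\le\inv(\dij)\le\inv(D_1)+\rho(D_2),
\]
and so
\begin{equation}\label{eq:main}
\inv(\dij)=\inv(D_1)+\rho(D_2).
\end{equation}
As $\inv(\overrightarrow{C_3})=1$, a special case is $\inv(\overrightarrow{C_3}\rightarrow D_2)=1+\rho(D_2)$. Thus $D_2$ is overfull if and only if $\rho(D_2)=\inv(D_2)-1$. By Corollary~\ref{cor:family}, $\inv(D_2)$ is odd when this holds, and $\rho(D_2)=\inv(D_2)$ when it does not. Substituting into \eqref{eq:main} completes the proof.
\end{proof}

For $t$-joins we apply the lower bound repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:tjoin}]
Let $D=[D_1,\dots,D_t]$. If $s=0$, every decycling family for the subgraph $D_j$ is one for $D$, so $\inv(D)=\inv(D_j)$.

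Suppose that $s\ge1$. Reversing all arcs of an oriented graph does not change its decycling families, so the bound in Lemma~\ref{lem:lower} holds for $\rho(D_2\rightarrow D_1)$ too. Removing $D_1,\dots,D_{j-1}$ one at a time from the left, and then $D_t,\dots,D_{j+1}$ from the right, gives $\inv(D)\ge\rho(D)\ge s+\rho(D_j)$. Equality holds by Lemma~\ref{lem:upper}. The previous proof showed that $\rho(D_j)$ is $\inv(D_j)-1$ if $D_j$ is overfull and $\inv(D_j)$ if it is not.
\end{proof}

To recover the conjecture of \citep{alon2024}, note that an overfull graph $D$ with $\inv(D)\le2$ would have $\inv(D)=1$ and $\rho(D)=0$. This is impossible, since a family of rank $0$ reverses no arcs.

\section{Further Remarks and an Open Question}\label{sec:further}

Lemma~\ref{lem:upper} holds for parts of arbitrarily large inversion number, so the restriction to $\inv(D_1)\le2$ comes only from Lemma~\ref{lem:lower}. Three vertices of $D_1$ cut $D_2$ into four intervals. The projection may then reverse the arcs between the first and third intervals while keeping those that join either of them to the second, and this creates a cycle. The failure of the corresponding matrix argument for three vertices was noted in \citep[Section~6]{bgw2025}.

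Some restriction is necessary. Since $\rho$ and $\inv$ differ by at most one, the examples of \citep{cromwell2026,williams2026} show that $\rho$ is not additive on all dijoins. Those examples are obtained non-constructively and leave the smallest cases open.

\begin{ques}
What is the largest $r$ such that $\rho(\dij)=\rho(D_1)+\rho(D_2)$ for all oriented graphs $D_1,D_2$ with $\rho(D_1)\le r$?
\end{ques}

Concatenating families gives $\rho(\dij)\le\rho(D_1)+\rho(D_2)$, so Lemma~\ref{lem:lower} shows that $r\ge2$.

\begin{thebibliography}{99}

\bibitem{alon2024}
N.~Alon, E.~Powierski, M.~Savery, A.~Scott and E.~Wilmer.
Invertibility of digraphs and tournaments.
\emph{SIAM J. Discrete Math.}, 38(1):327--347, 2024.

\bibitem{aubian2025}
G.~Aubian, F.~Havet, F.~H\"orsch, F.~Klingelhoefer, N.~Nisse, C.~Rambaud and Q.~Vermande.
Problems, proofs, and disproofs on the inversion number.
\emph{Electron. J. Combin.}, 32(1):P1.42, 2025.

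\bibitem{bang2022}
J.~Bang-Jensen, J.~Costa Ferreira da Silva and F.~Havet.
On the inversion number of oriented graphs.
\emph{Discrete Math. Theor. Comput. Sci.}, 23(2):\#8, 2022.

\bibitem{cromwell2026}
N.~Behague and J.~Cromwell.
On the failure of additivity of inversion numbers for dijoins.
arXiv:2610.13798, 2026.

\bibitem{bgw2025}
N.~Behague and P.~Gaudart-Wifling.
A case of the dijoin conjecture on inverting oriented graphs.
arXiv:2509.10232, 2025.

\bibitem{behague2025}
N.~Behague, T.~Johnston, N.~Morrison and S.~Ogden.
A note on inverting the dijoin of oriented graphs.
\emph{Electron. J. Combin.}, 32(1):P1.44, 2025.

\bibitem{belkhechine2009}
H.~Belkhechine.
\emph{Ind\'ecomposabilit\'e des graphes et des tournois}.
PhD thesis, Universit\'e Claude Bernard Lyon~I and Universit\'e de Sfax, 2009.

\bibitem{belkhechine2010}
H.~Belkhechine, M.~Bouaziz, I.~Boudabbous and M.~Pouzet.
Inversion dans les tournois.
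\emph{C. R. Math. Acad. Sci. Paris}, 348(13--14):703--707, 2010.

\bibitem{buchanan2022}
C.~Buchanan, C.~Purcell and P.~Rombach.
Subgraph complementation and minimum rank.
\emph{Electron. J. Combin.}, 29(1):P1.38, 2022.

\bibitem{lempel1975}
A.~Lempel.
Matrix factorization over $GF(2)$ and trace-orthogonal bases of $GF(2^n)$.
\emph{SIAM J. Comput.}, 4(2):175--186, 1975.

\bibitem{wang2024}
H.~Wang, Y.~Yang and M.~Lu.
The inversion number of dijoins and blow-up digraphs.
arXiv:2404.14937, 2024.

\bibitem{williams2026}
K.~Williams.
Inverting dependently random tournaments.
arXiv:2610.30185, 2026.

\end{thebibliography}

\end{document}
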